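\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\y}{\langle y\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[2]{\medskip\noindent\textsc{Step #1.} \textit{#2}}

\begin{document}
\title{Finite energy solutions beyond the Pohozaev obstruction\\ for Fractional Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Pohozaev identities for the Spectral and the Restricted Fractional Laplacian exclude non-trivial bounded solutions of the supercritical Lane--Emden problem in star-shaped domains. We show that this non-existence theorem is false in the natural energy space. For both operators, and in every bounded Lipschitz domain, we construct positive finite energy solutions of $(-\Delta)^su=u^p$ that are unbounded in every ball. The construction works for every $s\in(0,1)$ with $2s<N$ when $p$ is large, and for every $p>1$ when $s$ is small. It is a convex integration scheme within the class of positive supersolutions.
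\end{abstract}

{\footnotesize\noindent\textbf{Mathematics Subject Classification (2020):} 35J61, 35R11, 35D30.\\
\textbf{Key words and phrases:} Pohozaev identity; Spectral Fractional Laplacian; Supercritical exponent; Convex integration.}

\section{Introduction}

Pohozaev's theorem \cite{Po} is the basic obstruction in semilinear elliptic theory: in a star-shaped domain, the Dirichlet problem with a supercritical power has no non-trivial classical solution. Ros-Oton and Serra \cite{RS} carried it over to the Restricted Fractional Laplacian (RFL). Barrios-Cubas, Bonforte, Gonz\'alez and Torres-Latorre \cite{BBGT} recently obtained it for the Spectral Fractional Laplacian (SFL), by factoring the Pohozaev form as a Schur product.

Both non-local theorems concern \emph{bounded} solutions. Up to the critical exponent this costs nothing, because finite energy solutions are bounded. Above it, which is exactly where the theorems apply, the regularity theory is lost. One is left with the question of whether the energy has non-trivial critical points at all.

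We show that it does. In the ranges of exponents given below, every bounded Lipschitz domain, including a ball or an interval, carries infinitely many positive critical points, some of them with arbitrarily small energy. Thus the Pohozaev obstruction restricts the regularity of solutions, and not their existence.

\subsection{Main results}

Let $N\ge1$, $s\in(0,1)$, $N>2s$ and $p>1$. Let $\Omega\subset\RN$ be a bounded Lipschitz domain and let $\cL$ be either the SFL or the RFL of order $2s$ on $\Omega$. We denote by $\cH$ the form domain of $\cL$, with norm $\|u\|_{\cH}=\|\cL^{1/2}u\|_{L^2}$. An \emph{energy solution} of
\begin{equation}\label{pb}
\cL u=u^p,\qquad u>0\quad\text{in }\Omega,
\end{equation}
is a positive function $u\in\cH\cap L^{p+1}(\Omega)$ such that $\langle u,\phi\rangle_{\cH}=\int_\Omega u^p\phi$ for all $\phi\in\cH\cap L^{p+1}(\Omega)$. These are the positive critical points of
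\[
J(u)=\frac12\|u\|_{\cH}^2-\frac1{p+1}\int_\Omega|u|^{p+1}
\]
on its natural domain. We call $u$ \emph{nowhere bounded} if it is not essentially bounded on any non-empty open subset of $\Omega$.

\begin{theorem}[\bf Energy solutions in every domain]\label{main}
There are $p_0(N,s)<\infty$ and $s_0(N,p)>0$ with the following property. Assume that
\[
\text{\rm(I)}\quad p\ge p_0(N,s),\qquad\text{or}\qquad\text{\rm(II)}\quad s\le s_0(N,p).
\]
Then \eqref{pb} has nowhere bounded energy solutions in every bounded Lipschitz domain. Moreover:
\begin{enumerate}
\item[\rm(i)] There are such solutions with arbitrarily small norm in $\cH\cap L^{p+1}(\Omega)$.
\item[\rm(ii)] Let $\mu_0$ be positive and Lipschitz on $\overline\Omega$, and suppose that $u_0=\cL^{-1}\mu_0$ satisfies $2u_0^p\le\mu_0$. Then $u_0$ is a limit in $L^1(\Omega)$ of such solutions.
\end{enumerate}
\end{theorem}

The hypothesis in (ii) holds for every small multiple of a positive Lipschitz function. In both cases the exponent is supercritical, that is, $p>\frac{N+2s}{N-2s}$.

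\begin{corollary}[\bf Failure of non-existence]\label{cor1}
Assume {\rm(I)} or {\rm(II)}, and let $\Omega$ be a $C^{1,1}$ star-shaped domain. Then \eqref{pb} has infinitely many energy solutions, and all of them violate the Pohozaev inequality
\[
\frac{2s-N}{2}\int_\Omega u^{p+1}+\frac{N}{p+1}\int_\Omega u^{p+1}\ge0 .
\]
\end{corollary}

Hence boundedness cannot be replaced by finite energy in \cite[Proposition 1.2 and Corollary 1.5]{BBGT}, nor in the corresponding results of \cite{RS}. The method of moving planes breaks down as well.

\begin{corollary}[\bf Failure of symmetry]\label{cor2}
Assume {\rm(I)} or {\rm(II)}. In a ball, \eqref{pb} has energy solutions that are not radially symmetric.
\end{corollary}

We do not reach all supercritical exponents. For fixed $s$, the proof does not decide the range $\frac{N+2s}{N-2s}<p<p_0(N,s)$, and the thresholds are not explicit. By (II), however, every $p>1$ is covered at small enough order.

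\subsection{The Spectral and the Restricted Fractional Laplacian}

Let $p_t$ and $p_t^\Omega$ be the heat kernels of $\RN$ and of the Dirichlet Laplacian in $\Omega$. The SFL is the $s$-th power of the Dirichlet Laplacian. The RFL is the operator $(-\Delta)^s$ of $\RN$ acting on functions that vanish outside $\Omega$. Subordination shows that, for $\phi\in C_c^\infty(\Omega)$,
\begin{equation}\label{K}
\cL\phi(x)=(-\Delta)^s\phi(x)+\int_\Omega K(x,z)\phi(z)\,dz ,
\end{equation}
where $K=0$ for the RFL, while for the SFL
\[
K(x,z)=\frac1{|\Gamma(-s)|}\int_0^\infty\big(p_t(x-z)-p_t^\Omega(x,z)\big)\frac{dt}{t^{1+s}} .
\]
Let $IF=c_s|\cdot|^{2s-N}*F$ be the Riesz potential, which inverts $(-\Delta)^s$ in $\RN$. For both operators, $G=\cL^{-1}$ has a positive symmetric kernel bounded by that of $I$. In particular, $G$ is bounded on $L^1(\Omega)$ and on $L^\infty(\Omega)$.

\subsection{Known results on non-existence and singular solutions}

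Besides \cite{RS,BBGT}, a Pohozaev identity for the SFL was obtained by the extension method in \cite{BCPS}. Ortega \cite{O} has since written its boundary term through Dirichlet resolvents, again for bounded solutions.

Unbounded distributional solutions with prescribed singular sets were constructed by Mazzeo and Pacard \cite{MP} and by Chen and Lin \cite{CL} for the Laplacian. Fractional versions are in \cite{ACGW,ACDFGW}. In these works the exponent is subcritical in the directions transversal to the singular set, and the solutions have infinite energy. For supercritical $p$, a multiple of $|x|^{-2s/(p-1)}$ is a solution with locally finite energy, but it does not satisfy the Dirichlet condition. We know of no earlier energy solution of \eqref{pb} in a star-shaped domain at a supercritical exponent.

\subsection{Why the Pohozaev argument fails for energy solutions}

In a star-shaped domain, Pohozaev's argument shows that $J$ decreases to first order along the curve $u(\lambda\,\cdot)$, $\lambda\ge1$. This curve need not be differentiable in $\cH\cap L^{p+1}$, so there is no conflict with $u$ being a critical point unless more regularity is known.

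Our construction exploits this gap. Put
\[
\gamma=N-2s,\qquad\alpha=\frac{2s}{p-1},\qquad\beta=\gamma-\alpha=N-\alpha p,\qquad\delta=\frac\alpha\beta .
\]
We start from a supersolution and remove its \emph{excess} $g=\cL u-u^p$. The excess of a small cell, of mass $q$, is concentrated into a bump of width $\ell$ and height $\ell^{-\alpha}$, where $\ell^\beta\approx q$. On the bump, the term $u^p$ absorbs almost all of this mass. The energy spent is about $q^{1-\delta}$, and $\delta<1$ exactly when $p$ is supercritical. The remaining excess is split into cells and treated in the same way. The total energy is finite if the sum of the quantities $q^{1-\delta}$ contracts from one generation to the next.

Contraction needs an accurate bump, and non-locality provides one. For $s<1$ the equilibrium measure of a ball is spread over its interior, so a potential with a flat top can nearly solve the equation when $p$ is large. For small $s$ the operator $I$ is close to the identity, and a smoothed indicator function does so for any $p>1$. Both bumps are specific to $s<1$.

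\subsection{A bit of history}

The model for our result is the theory of harmonic maps. Smooth harmonic maps of a ball with constant boundary values are constant \cite{KW}. Yet Rivi\`ere \cite{R} found everywhere discontinuous weakly harmonic maps of finite energy, by inserting infinitely many dipoles. For the Lane--Emden equation, Pacard \cite{Pa} proved partial regularity under the additional assumption of stationarity.

Removing an error by corrections at ever finer scales goes back to Nash \cite{Na}, and was brought to fluid equations by De Lellis and Sz\'ekelyhidi \cite{DS}. Concentrated corrections were introduced in \cite{BV,MS}. The exchange between a diffuse source and an array of tiny charged balls is familiar from Cioranescu and Murat \cite{CM}.

\section{Proof of the iteration step}

We treat two regimes together. In (I), $s$ is fixed and $p\to\infty$. In (II), $p$ is fixed and $s\to0$. In both, $\alpha\to0$.

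A constant is \emph{structural} if it depends only on $N$ and on the fixed exponent. The symbols $\lesssim$ and $\asymp$ hide structural constants. We shall choose, in this order, $M\ge2$ large, $\kappa$ small, $b$ small, and finally $\alpha$ small. Hidden constants never depend on these four numbers. Constants $C_b$ may depend on $M,\kappa,b$ but not on $\alpha$, and $o(1)$ refers to $\alpha\to0$. None of this depends on $\Omega$. We set
\[
\ve=M^{-1/\alpha},\qquad s_*=\min\{s,\gamma/2\},\qquad\y=1+|y|,\qquad\Theta(y)=\y^{-\alpha}+b^{-1}\y^{-\gamma},
\]
and write $d$ for the distance to $\partial\Omega$. Note that $\alpha\lesssim s$ and $c_s\asymp s$. Hence, for $F\ge0$ and $r>0$,
\begin{equation}\label{E}
IF(x)\lesssim r^{2s}\sup_{B(x,r)}F+s\,r^{-\gamma}\|F\|_{L^1}.
\end{equation}

We need two lemmas. Fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$.

\begin{lemma}[\bf Cutting off a neutral potential]\label{cut}
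Let $x_0\in\Omega$ and $20h\le r\le d(x_0)/4$. Let $D$ be bounded, supported in $\overline B(x_0,3h)$, and such that $\int D=0$. Then $w=\zeta((\cdot-x_0)/r)\,ID$ belongs to the domain of $\cL$, and
\[
|\cL w(x)-D(x)|\lesssim\frac hr\,\|D\|_{L^1}\frac{r^{2s}}{(r+|x-x_0|)^{N+2s}}\qquad\text{in }\Omega .
\]
\end{lemma}

\begin{proof}
Take $x_0=0$ and $\|D\|_{L^1}=1$. Since $\int D=0$, the function $V=ID-w$ satisfies $|\nabla^kV|\lesssim hr^{-\gamma-1-k}$ for $k\le2$. Thus
\[
|(-\Delta)^sw-D|=|(-\Delta)^sV|\lesssim hr^{-N-1}.
\]
Moreover, for every Lipschitz function $k$ on $B_r$,
\begin{equation}\label{dual}
\Big|\int kw\Big|=\Big|\int D\,I\big(k\,\zeta(\cdot/r)\big)\Big|\lesssim hr^{2s-1}\sup_{B_r}\big(|k|+r|\nabla k|\big).
\end{equation}
For $|x|\ge2r$ we apply this with $k=|x-\cdot|^{-N-2s}$, and obtain the claim for the RFL. In particular $w\in H^{2s}(\RN)$, so \eqref{K} extends to $w$ by mollification.

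For the SFL, put $\pi_t(\varrho)=\min\{\varrho^{-N},t\varrho^{-N-2}\}$ and $k_t(z)=p_t(x-z)-p^\Omega_t(x,z)\ge0$. We have $k_t(z)\lesssim\pi_t(|x-z|)$, and the maximum principle gives $k_t(z)\lesssim\pi_t(d(z))$. Hence $k_t\lesssim\pi_t(r+|x|)$ on $B_{2r}$. Extended by zero for $t\le0$, the function $k_t(z)$ is caloric, so $r|\nabla k_t|$ obeys the same bound on $B_r$. Integrating in $t$ gives $K+r|\nabla_zK|\lesssim(r+|x|)^{-N-2s}$ for $z\in B_r$, and \eqref{dual} concludes.
\end{proof}

The next lemma provides the bumps. The parameter $a$ is the height of the background relative to the bump, and $\varphi$ is the excess that the bump leaves behind.

\begin{lemma}[\bf Building blocks]\label{block}
There are structural constants $\Lambda_0\ge1$ and $\vartheta,\sigma>0$ such that the following holds. Let $R\ge4$ and let $b$ be small enough. There is a smooth function $\varphi$ on $\RN$, independent of $\alpha$, with
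\[
C_b^{-1}\le\y^{N+\sigma}\varphi\le C_b,\qquad\y|\nabla\varphi|\le C_b\varphi .
\]
For small $\alpha$ we have $s<\sigma\le\gamma p-N$, and there are a number $\tau\le b^{1+\vartheta}$ and functions $\nu_a(y)\ge0$, continuous in $(a,y)\in[0,b]\times\RN$, such that $W_a=I\nu_a$ satisfies:
\begin{enumerate}
\item[\rm(B1)] $\int_{B_1}\nu_a\asymp\int_{\RN}\nu_a\asymp1$, $\ W_a\lesssim\y^{-\gamma}$, and $|\nabla W_a|\le C_b\y^{-\gamma-1}$.
\item[\rm(B2)] If $|y|\le R$, $a'\ge0$, $|a'-a|\le\tau$ and $|\xi|\le\tau$, then
\[
\Lambda_0^{-1}\varphi\le\nu_a-|a'+W_a+\xi|^p+(a')^p\le\Lambda_0\varphi .
\]
\item[\rm(B3)] If $|y|\ge4$, then $\Lambda_0^{-1}\varphi\le\nu_a\le\Lambda_0\varphi$, $\ \varphi\le b\y^{-N}$, and $W_a\lesssim\varphi+s\y^{-\gamma}$.
\item[\rm(B4)] $\int\varphi\lesssim b^{N/\beta+\vartheta}$ and $\varphi\lesssim b^\vartheta\tau\,(2\Theta)^p$.
\end{enumerate}
In regime {\rm(I)}, $\tau=p^{-3/2}$. In regime {\rm(II)}, $\tau$ does not depend on $\alpha$.
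\end{lemma}

\begin{proof}
In both regimes, the gradient bound in (B1) follows from $|\nabla\nu_a|\le C_b\y^{-N-1}$ by splitting $\nu_a$ with a cut-off at distance $\y/2$ from $y$.

\emph{Regime} (I). Take $\vartheta=1$, $\sigma=2s$ and $\ve_0=b^{(2N/\gamma+2)/(1-s)}$. We use Riesz's formula for the equilibrium measure of a ball \cite[Chapter II]{L}. For a suitable $k=k(N,s)$, the potential of $e_r=k(r^2-|y|^2)_+^{-s}$ equals $1$ on $\overline B_r$. Outside $\overline B_r$ it is smaller than $1$ and $\lesssim(r/|y|)^\gamma$.

Let $m_1,m_2$ be smooth probability densities on $\mathbb R$. We take $m_1$ supported in $(1,1+\ve_0)$. We take $m_2$ independent of $b$, positive exactly on $(1,\infty)$, and equal to a multiple of $r^{-N-1}$ for $r\ge2$. Put
\[
\nu=\int e_r\,\big((1-\ve_0)m_1(r)+\ve_0m_2(r)\big)\,dr,\qquad W=I\nu .
\]
Then $\nu$ is smooth and positive, and $\nu=c\,\ve_0|y|^{-N-2s}$ for $|y|\ge2$. Its mass outside $B_{1-\ve_0}$ is $\lesssim\ve_0^{1-s}$. Also $W=1$ on $\overline B_1$, $W<1$ elsewhere, and $W\lesssim\y^{-\gamma}$.

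Choose a smooth $S$ with values in $[\frac12,1-\ve_0]$, equal to $1-\ve_0$ on $B_{1-\ve_0}$ and to $\frac12$ outside $B_1$. Define
\[
\varphi=(1-S)\nu,\qquad\psi_a=\zeta(y/3)\log\big((1-a)S\nu\big),\qquad\nu_a=(1-a)\nu+\frac1p(-\Delta)^s\psi_a .
\]
Thus $W_a=(1-a)W+\psi_a/p$. Since $|(-\Delta)^s\psi_a|\le C_b\y^{-N-2s}$, we have $\nu_a=(1-a+o(1))\nu$. This gives (B1) and (B3). Property (B4) holds because $\int\varphi\lesssim\ve_0^{1-s}$, $\varphi\le C_b\Theta^p$ and $2^p\tau\to\infty$.

For (B2), note that $p\tau\to0$ and $(a')^p\to0$. Up to a uniform error $o(1)$, the quantity $|a'+W_a+\xi|^p$ equals $(1-a)S\nu$ on $\overline B_1$. It lies between $0$ and $(1-a)\nu/2$ on $B_{3/2}\setminus B_1$, and it vanishes outside $B_{3/2}$. Hence (B2) holds with $\Lambda_0=3$.

\emph{Regime} (II). Take
\[
\vartheta=\tfrac14\min\{1,p-1\},\qquad\sigma=\min\{1,\tfrac N2(p-1)\},\qquad\ve_0=b^{1+2\vartheta},\qquad\tau=b^{1+3\vartheta}.
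\]
Let $\Phi$ be smooth, radial and non-increasing, equal to $1-\ve_0$ on $B_1$ and to $\ve_0|y|^{-N-\sigma}$ for $|y|\ge1+\ve_0$. For small $a$, the concave function $f_a(t)=t-(a+t)^p+a^p$ has a single positive zero $t_a$, which is close to $1$, and $f_a(t_a\theta)\asymp\theta(1-\theta)$ for $\theta\in[0,1]$. Put
\[
\nu_a=t_a\Phi,\qquad\varphi=\Phi(1-\Phi).
\]
As $s\to0$ we have $I\Phi\to\Phi$ uniformly. So the middle term in (B2) equals $f_a(t_a\Phi)+O(\tau)+o(1)$. On $B_R$ we have $\varphi\ge c(R)\ve_0$, which is much larger than $\tau$ for small $b$. This proves (B2).

The bound on $W_a$ in (B1) is \eqref{E}. The bound on $W_a$ in (B3) follows by splitting the convolution at distances $1$ and $|y|/2$ from $y$; the middle part is $\lesssim s\,\varphi\,|y|^{2s}\log|y|\lesssim s\y^{-\gamma}$. The other claims in (B1) and (B3) are immediate.

Finally, $\int\varphi\lesssim\ve_0$ and $N/\beta\to1$. On $B_2$ we have $\varphi\le1\lesssim b^p\Theta^p$. Outside $B_2$ we have $\varphi\lesssim b\ve_0\Theta^p$, because $\Theta^p\ge b^{-1}\y^{-N}$. Both $b^p$ and $b\ve_0$ are at most $b^\vartheta\tau$, so (B4) holds.
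\end{proof}

We now describe the class in which we iterate. Put $\Lambda=4\Lambda_0^2(2^N+2)$. Let $u=G\mu$ be continuous in $\Omega$, with $0\le\mu\in L^1(\Omega)$, and let $g=\mu-u^p$. Let $\rho$ and $\eta$ be positive and locally Lipschitz in $\Omega$, and write
\[
\omega=\rho^{-\alpha},\qquad k_\rho(x,z)=\frac{\rho(z)^{2s}}{(\rho(z)+|x-z|)^{N+2s}} .
\]
The triple $(u,\rho,\eta)$ is \emph{admissible} if, in $\Omega$:
\begin{enumerate}
\item[(A1)] $\rho\le d$, $\ |\rho(x)-\rho(z)|\le|x-z|$, and $|\nabla\eta|\le\eta/\rho$;
\item[(A2)] $\eta\le g\le\Lambda\eta\le\tau\omega^p$;
\item[(A3)] $u\le b\omega$, and the oscillation of $u$ on $B(x,\rho(x)/2)$ is at most $\tau\omega(x)$;
\item[(A4)] $\int_\Omega k_\rho(x,z)\eta(z)\,dz\le\ve^{-1/2}\eta(x)$.
\end{enumerate}
By (A1), $\rho$ and $\eta$ are comparable to constants on $B(x,\rho(x)/2)$. Condition (A4) will keep the non-local tails below the excess, and so preserve positivity. The \emph{cost} of the triple is
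\[
\cC=\int_\Omega\eta^{1-\delta}\rho^{-N\delta}\,dx .
\]

\begin{proposition}[\bf Iteration step]\label{iter}
The parameters can be chosen so that the following holds, for a structural $c\in(0,\frac12]$. Let $(u,\rho,\eta)$ be admissible. Then there are an admissible triple $(u',\rho',\eta')$, a partition of $\Omega$ into cells $Q_i$ with
\[
B(x_i,h_i)\subset Q_i\subset B(x_i,3h_i),\qquad h_i=\ve\rho(x_i),
\]
and radii $\ell_i\le h_i/2$, such that, with $q_i=\int_{Q_i}g$:
\begin{enumerate}
\item[\rm(a)] $\cC'\le\cC/2$ and $\int(u')^{p+1}\le\int u^{p+1}+C_b\,\cC$;
\item[\rm(b)] $\|\mu'-\mu\|_{L^1}\le3\|g\|_{L^1}$, $\ \|u'-u\|_{L^1}\lesssim\|g\|_{L^1}\sup\rho^{2s}$, and $(u')^p\ge u^p-g$;
\item[\rm(c)] $\rho'\le4\ve h_i$ on $Q_i$, $\ \ell_i^\beta\asymp q_i$, $\ \int_{B(x_i,\ell_i)}(u')^p\ge4cq_i$, and $\int_{Q_i}g'\le cq_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{1}{Cells and bumps.} Take a maximal family of disjoint balls $B(x_i,h_i)$ with $h_i=\ve\rho(x_i)$. It is locally finite, and the balls $B(x_i,3h_i)$ cover $\Omega$. Choose a Borel partition $\{Q_i\}$ as in the statement.

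Fix $i$ and drop it from the notation, so that $h=h_i$ and $q=q_i$. On $B(x_i,4h)$ the functions $\rho,\eta,\omega,\omega^p$ are comparable to their values at $x_i$. In particular, by (A2),
\[
q\asymp\eta h^N\lesssim\tau M^{-p}h^\beta .
\]
For $\ell\in(0,h]$ put
\[
y=\frac{x-x_i}{\ell},\qquad t=\ell\y,\qquad A=\ell^{-\alpha},\qquad a=\frac{u(x_i)}A .
\]
Then $A\ge M\omega(x_i)$, so $a\le b$. Define
\[
P=\kappa s\,\eta\,(h/t)^\gamma+\alpha^2A^p\y^{-N-s},\qquad D_i=\one_{Q_i}\big(A^p\nu_a(y)+P+\kappa\eta-g\big).
\]
We have $\int_{Q_i}A^p\nu_a\asymp\ell^\beta$ and $\int_{Q_i}(P+\kappa\eta)\lesssim\kappa q+\alpha\ell^\beta$. So $\int D_i$ is negative for small $\ell$ and positive for $\ell=h$. We fix $\ell=\ell_i$ with $\int D_i=0$. Then $\|D_i\|_{L^1}\le2q$ and
\begin{equation}\label{ell}
\ell^\beta\asymp q\asymp\eta h^N,\qquad(\ell/h)^\beta\lesssim\tau M^{-p}.
\end{equation}
In each regime one checks at once that
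\begin{equation}\label{small}
\alpha^2,\quad\ve,\quad sM^{-p}\quad\text{and}\quad s(\ell/h)^{s_*}\quad\text{are }o(\tau),
\end{equation}
and that $p(4b)^{p-1}$ is as small as we wish. For small $b$, \eqref{ell} gives $R\ell\le h/10$, where $R$ is the structural radius fixed in Step 3.

Let $w_i$ be the function of Lemma \ref{cut} for $D_i$, with centre $x_i$ and $r=\rho(x_i)/4$. Put
\[
u'=u+\sum_iw_i,\qquad\mu'=\mu+\sum_i\cL w_i,\qquad E=\sum_i(\cL w_i-D_i).
\]
The first sum is locally finite, so $u'$ is continuous. By Lemma \ref{cut} and (A4),
\begin{equation}\label{tail}
\sum_i|\cL w_i-D_i|(x)\lesssim\ve\int_\Omega k_\rho(x,z)\eta(z)\,dz\le\ve^{1/2}\eta(x).
\end{equation}
Also $\|w_i\|_{L^1}\lesssim q_i\rho(x_i)^{2s}$. Hence all the sums converge in $L^1$, we have $u'=G\mu'$, and the first two bounds in (b) hold.

\step{2}{The shape of $u'$.} Let $U$ be the set of $x\in B(x_i,4h)$ with $|x-x_j|\ge h_j/2$ for all $j\ne i$. It contains the $h/10$-neighbourhood of $Q_i$. On $U$ we have $w_i=ID_i$, and therefore
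\begin{equation}\label{shape}
u'=u+A\big(W_a(y)+v\big)+Z,
\end{equation}
where $Av=I(\one_{Q_i}P)\ge0$ and
\[
Z=I\big(\one_{Q_i}(\kappa\eta-g)\big)-I\big(\one_{\RN\setminus Q_i}A^p\nu_a\big)+\sum_{j\ne i}w_j .
\]
We claim that, on $U$,
\begin{equation}\label{vZ}
v\lesssim s\y^{-\gamma},\qquad v\le o(\tau)\y^{-\alpha},\qquad|Z|\lesssim\eta\rho^{2s}\le\tau\omega .
\end{equation}
Separating the points where $t$ is at most twice its value at $x$ from the others, we find
\[
I(\one_{Q_i}t^{-\gamma})\lesssim t^{2s-\gamma}+s\int_t^{5h}r^{2s-\gamma-1}\,dr\lesssim t^{-\gamma}h^{2s}(t/h)^{s_*}.
\]
By \eqref{E}, $I(\y^{-N-s})\lesssim\y^{-\gamma}$. With \eqref{ell} this gives
\[
v\lesssim\big(s(t/h)^{s_*}+\alpha^2\big)\y^{-\gamma}.
\]
The two bounds on $v$ follow from \eqref{small} and $s_*\le\beta$.

By (B3) and \eqref{ell}, the functions $A_j^p\nu_{a_j}$ and $D_j$ are $\lesssim\eta(x_j)$ in absolute value outside $B(x_j,h_j/4)$, and their $L^1$ norms are $\lesssim q_j$. So \eqref{E} bounds the first two terms of $Z$ by a multiple of $\eta h^{2s}$. For the same reason, $|w_j(x)|\lesssim I(\eta\one_{Q_j})(x)$ if $j\ne i$ and $x\in U$. Since $w_j(x)=0$ unless $Q_j\subset B(x,\rho(x)/2)$, the last term of $Z$ is $\lesssim\eta\rho^{2s}$. This proves \eqref{vZ}.

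\step{3}{The new excess is positive.} On $Q_i$,
\[
g':=\mu'-|u'|^p=\big[A^p\nu_a-|u'|^p+u^p\big]+P+\kappa\eta+E .
\]
Suppose first that $|y|\le R$. We apply (B2) with $a'=u(x)/A$ and $\xi=v+Z/A$. This is allowed by (A3) and \eqref{vZ}, since $A\ge M\omega(x_i)$ and $M$ is large. The bracket then lies between $\Lambda_0^{-1}A^p\varphi$ and $\Lambda_0A^p\varphi$.

Suppose now that $|y|\ge R$. Put $X=A(W_a+v)$, so that $X\lesssim A(\varphi+s\y^{-\gamma})$ by (B3) and \eqref{vZ}. For small $b$ we have $u\le b\omega$ and $|Z|\le b\omega$. Distinguishing the cases $X\le b\omega$ and $X>b\omega$, we get
\begin{equation}\label{nl}
\big||u'|^p-u^p\big|\le p(4b\omega)^{p-1}(X+|Z|)+p(4X)^p .
\end{equation}
We have $\omega^{p-1}=\rho^{-2s}\le\min\{A^{p-1},h^{-2s}\}$. So by \eqref{ell} and \eqref{vZ}, the first term on the right is
\[
\lesssim p(4b)^{p-1}\big(A^p\varphi+s\,\eta\,(h/t)^\gamma+\eta\big).
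\]
This is an arbitrarily small fraction of $A^p\varphi+P+\kappa\eta$.

The second term in \eqref{nl} is at most $A^p\varphi/(4\Lambda_0)$. In regime (I), we fix a structural $R\ge4$ so large that $4X\le A\y^{-\gamma/2}$ for $|y|\ge R$, and we let $p\to\infty$. In regime (II), we take $R=4$ and use
\[
(X/A)^p\lesssim\varphi^p+s^p\y^{-\gamma p}\le\big(b^{p-1}+o(1)\big)\varphi .
\]

Put $F_i=A^p\varphi+P$. By (B3), \eqref{tail} and the two cases above,
\begin{equation}\label{gnew}
\frac1{2\Lambda_0}(F_i+\kappa\eta)\le g'\le2\Lambda_0(F_i+\kappa\eta)\qquad\text{on }Q_i .
\end{equation}
In particular $\mu'>0$, and hence $u'>0$. For $h/2\le|x-x_i|\le4h$, (B3) and \eqref{ell} give $F_i\le(2^N+1)\kappa\eta$. We define
\[
\eta'=\frac1{2\Lambda_0}\Big(\kappa\eta+\sum_i\zeta\Big(\frac{x-x_i}{h_i}\Big)F_i\Big),
\]
and obtain $\eta'\le g'\le\Lambda\eta'$.

By \eqref{gnew} and (B4), $\int_{Q_i}g'\lesssim\kappa q$. By (B1), (B2) and (B4), $\int_{B(x_i,\ell)}(u')^p\gtrsim\ell^\beta\asymp q$. For small $\kappa$ this gives the last two claims in (c). Finally, $u'\ge u-|Z|$, so
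\[
u^p-(u')^p\le p(b\omega)^{p-1}|Z|\le\eta\le g .
\]
This completes (b).

\step{4}{The new scale, and conditions {\rm(A1)--(A3)}.} Define $\rho'=\inf_j\rho_j$, where
\[
\rho_j=\big(MA_j\Theta(y_j)\big)^{-1/\alpha}=\ve\,t_j\big(1+b^{-1}\langle y_j\rangle^{-\beta}\big)^{-1/\alpha}.
\]
Each $\rho_j$ has Lipschitz constant at most $\ve(1+N/\alpha)\le1$. If $x\in Q_i$ and $j\ne i$, then $|x-x_j|\ge h_j$. Hence $\langle y_j\rangle^{-\beta}\le b$ by \eqref{ell}, and $t_j\gtrsim t$. Consequently, $\omega'=(\rho')^{-\alpha}$ satisfies
\begin{equation}\label{om}
MA\Theta\le\omega'\lesssim MA\Theta=Mt^{-\alpha}\big(1+b^{-1}\y^{-\beta}\big)\qquad\text{on }Q_i .
\end{equation}
In particular $\rho'\le\ve t\le4\ve h\le\rho$ and $\log(t/\rho')\le C_b/\alpha$ on $Q_i$. This completes (c). Since $|\nabla\eta'|\le C_b\eta'/t$ on $Q_i$, condition (A1) holds.

For (A2) it remains to bound $\eta'\lesssim\kappa\eta+P+A^p\varphi$. By (A2), \eqref{ell}, (B4) and \eqref{om},
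\[
\kappa\eta\le\kappa\tau(\omega')^p,\qquad P\lesssim s\,t^{-\alpha p}\le sM^{-p}(\omega')^p,\qquad A^p\varphi\lesssim b^\vartheta\tau(\omega')^p .
\]
Together with \eqref{small}, this gives $\Lambda\eta'\le\tau(\omega')^p$.

By \eqref{shape} and \eqref{vZ},
\begin{equation}\label{up}
u'\lesssim b\omega+A\y^{-\gamma}\le bA\Theta\qquad\text{on }Q_i,
\end{equation}
because $\omega\le t^{-\alpha}$. So $u'\le b\omega'$ for large $M$. For $x\in Q_i$, the ball $B(x,\rho'(x)/2)$ lies in $U$ and has radius at most $\ve t$. On this ball, the oscillations of $u$ and $Z$ are $\lesssim\tau\omega$, that of $Av$ is $o(\tau)t^{-\alpha}$, and that of $AW_a$ is at most $C_b\ve t^{-\alpha}$. Their sum is $\lesssim\tau t^{-\alpha}\le\tau\omega'/M$, which proves (A3).

\step{5}{Condition {\rm(A4)}.} Fix $x\in Q_i$. We split $\int k_{\rho'}(x,z)\eta'(z)\,dz$ into three parts.

If $|z-x|\le t(x)/50$, then $z\in U$ and $\eta'(z)\le C_b\eta'(x)$. Also $k_{\rho'}(x,z)\lesssim(\rho'(x)+|x-z|)^{-N}$. So this part is at most $C_b\eta'(x)\log(t/\rho')\le C_b\alpha^{-1}\eta'(x)$.

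For the remaining $z\in Q_i$ we have
\[
k_{\rho'}(x,z)\lesssim t(z)^{2s}\big(t(z)+t(x)\big)^{-N-2s}.
\]
For $m\in\{\gamma,N+s\}$, the integral of this kernel against $t(z)^{-m}$ is $\lesssim s^{-1}t(x)^{-m}$. On $Q_i$,
\[
C_b^{-1}\alpha^2\,\overline\eta\le\eta'\le C_b\,\overline\eta,\qquad\text{where}\quad\overline\eta=\ell^{\beta+s}t^{-N-s}+\ell^\beta h^{-2s}t^{-\gamma}.
\]
So this part is at most $C_b\alpha^{-3}\eta'(x)$.

The remaining $z$ lie in cells $Q_j$ with $j\ne i$, and they satisfy $|x-z|\gtrsim h_i+h_j$. Therefore $k_{\rho'}(x,z)\lesssim k_{\ve\rho}(x,z')$ for every $z'\in Q_j$. Since $\int_{Q_j}\eta'\lesssim\kappa\int_{Q_j}\eta$, this part is
\[
\lesssim\kappa\int_\Omega k_{\ve\rho}(x,z)\eta(z)\,dz\lesssim\kappa\eta(x)\big(s^{-1}+\ve^{2s}\ve^{-1/2}\big).
\]
Here we integrated directly over $B(x,\rho(x)/2)$. Outside that ball we used $k_{\ve\rho}\lesssim\ve^{2s}k_\rho$ and (A4).

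Now $\kappa\eta\lesssim\eta'$, and $\ve^{2s}=M^{1-p}$ is small for large $M$. Since $\alpha^{-3}=o(\ve^{-1/2})$, the three parts add up to at most $\ve^{-1/2}\eta'(x)$.

\step{6}{The cost contracts.} The contribution of $Q_i$ to $\cC$ is $\asymp M^{-N/\beta}q^{1-\delta}$. Put $\lambda=\ell/h$. By \eqref{ell}, we have $t^N\eta'\lesssim q\,(f_1+f_2+f_3+f_4)$ on $Q_i$, where
\[
f_1=\kappa(\lambda\y)^N,\qquad f_2=\kappa s(\lambda\y)^{2s},\qquad f_3=\alpha^2\y^{-s},\qquad f_4=\y^N\varphi .
\]
By \eqref{om}, the contribution of $Q_i$ to $\cC'$ is $\lesssim M^{N/\beta}q^{1-\delta}\sum_kJ_k$, with
\[
J_k=\int_{|y|\le3/\lambda}f_k^{1-\delta}\,\big(1+b^{-N/\beta}\y^{-N}\big)\frac{dy}{\y^N}.
\]
On the domain of integration $\lambda\y\le4$, so the exponent of $\lambda\y$ may be lowered at the price of a constant. Lowering it to $N/(1+\vartheta)$ in $J_1$, and to $s_*$ in $J_2$, gives
\[
J_1\lesssim\kappa^{1-\delta}\big(1+b^{-N/\beta}\lambda^{N/(1+\vartheta)}\big),\qquad J_2\lesssim(\kappa s)^{1-\delta}\big(s^{-1}+b^{-N/\beta}\lambda^{s_*}\big).
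\]
Since $\lambda^\beta\lesssim\tau\le b^{1+\vartheta}$, we get $J_1\lesssim\kappa^{1-\delta}$. Since $s^{-\delta}\to1$ and $s\lambda^{s_*}\to0$, we get $J_2\lesssim\kappa^{1-\delta}+o(1)$. Next, $J_3\le C_b\alpha^{2-2\delta}/s=o(1)$. By dominated convergence and (B4),
\[
J_4\lesssim b^{-N/\beta}\Big(\int\varphi+o(1)\Big)\lesssim b^\vartheta+o(1).
\]
Altogether,
\[
\cC'\lesssim M^{4N/\gamma}\big(\kappa^{1/2}+b^\vartheta+o(1)\big)\,\cC ,
\]
and the order in which the parameters are chosen gives $\cC'\le\cC/2$.

Finally, on $Q_i$ we have $(u')^p-u^p\le|D_i|+|E|+g$, and the right-hand side has integral $\lesssim q$. By \eqref{up}, $u'\lesssim A\asymp q^{-\delta}$ there. Since $\xi^{p+1}-\theta^{p+1}\le2\xi(\xi^p-\theta^p)$ for $\xi\ge\theta\ge0$,
\[
\int_\Omega(u')^{p+1}-\int_\Omega u^{p+1}\lesssim\sum_iq_i^{1-\delta}\le C_b\,\cC .
\]
This proves (a).
\end{proof}

\section{Proofs of the existence results}

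We choose $p_0$ and $s_0$ so that Proposition \ref{iter} holds and $2N\delta<1$. In particular $\delta<1$, so $p$ is supercritical.

\begin{proof}[Proof of Theorem \ref{main}]
\step{1}{The initial triple.} Let $\mu_0$ and $u_0$ be as in (ii). Put $\eta_0=\mu_0/2$ and $\rho_0=\lambda d^2$, with $\lambda>0$ small. Then $\eta_0\le g_0\le2\eta_0$. As $\lambda\to0$ we have $\inf\omega_0\to\infty$, while $u_0$, $\eta_0$ and $\nabla\log\eta_0$ are bounded. So (A1)--(A3) hold for small $\lambda$.

Since $\rho_0(z)\le2\rho_0(x)+2\lambda|x-z|^2$,
\[
k_{\rho_0}(x,z)\lesssim\frac{\rho_0(x)^{2s}}{(\rho_0(x)+|x-z|)^{N+2s}}+\lambda^{2s}|x-z|^{-\gamma}.
\]
As $\log\eta_0$ is Lipschitz, the integral in (A4) is $\lesssim s^{-1}\eta_0(x)$ for small $\lambda$. Thus (A4) holds. The cost $\cC_0$ is finite, because $d^{-2N\delta}$ is integrable in a Lipschitz domain.

\step{2}{Passing to the limit.} Proposition \ref{iter} produces admissible triples $(u_n,\rho_n,\eta_n)$. By (c), $\|g_n\|_{L^1}\le2^{-n}\|g_0\|_{L^1}$ and $\rho_{n+1}\le5\ve^2\rho_n$. By (b), $\mu_n\to\mu$ and $u_n\to u=G\mu$ in $L^1$. Since $u_n^p=\mu_n-g_n\to\mu$ in $L^1$, we have $\mu=u^p$. By (a), (b) and Fatou's lemma,
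\begin{equation}\label{final}
u=G(u^p),\qquad\int u^{p+1}\le\int u_0^{p+1}+2C_b\,\cC_0,\qquad\|u-u_0\|_{L^1}\lesssim\|g_0\|_{L^1}\sup\rho_0^{2s}.
\end{equation}
Let $f_k=\min\{u^p,k\}$. Then $Gf_k\uparrow u$ and $\|Gf_k\|_{\cH}^2=\int f_k\,Gf_k\le\int u^{p+1}$. Hence $u\in\cH$, and $Gf_k\rightharpoonup u$ in $\cH$. For $\phi\in\cH\cap L^{p+1}$ it follows that
\[
\langle u,\phi\rangle_{\cH}=\lim_k\int f_k\phi=\int u^p\phi .
\]

\step{3}{The solution is nowhere bounded.} Consider a cell $Q_i$ of the passage from $u_n$ to $u_{n+1}$, and put $B=B(x_i,\ell_i)$. By (b),
\[
u^p\ge u_{n+1}^p-\sum_{k>n}g_k .
\]
Let $k>n$. By (c), the cells of the passage from $u_k$ to $u_{k+1}$ that meet $Q_i$ have diameter at most $2^{n-k}h_i/4$, and each of them loses at least half of its excess. Hence, for $r\le h_i$,
\[
\int_{B(x_i,r)}g_{k+1}\le\frac12\int_{B(x_i,\,r+2^{n-k}h_i/4)}g_k .
\]
We iterate this from $r=\ell_i\le h_i/2$. All the balls stay inside $B(x_i,h_i)\subset Q_i$, so
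\[
\sum_{k>n}\int_Bg_k\le2\int_{Q_i}g_{n+1}\le2cq_i .
\]
By (c), $\int_Bu^p\ge2cq_i\asymp\ell_i^\beta$. So the mean of $u^p$ over $B$ is $\gtrsim\ell_i^{-\alpha p}$. The diameters of the cells tend to zero uniformly as $n\to\infty$. Every open subset of $\Omega$ therefore contains such balls $B$ with $\ell_i$ arbitrarily small, and $u$ is nowhere bounded. In particular $u\not\equiv0$, so $u=G(u^p)>0$, and $u$ is an energy solution.

\step{4}{Conclusion.} Letting $\lambda\to0$ in \eqref{final} proves (ii). For (i), take $\mu_0\equiv\theta$ constant. A single value of $\lambda$ then works for all small $\theta$, and $\cC_0$ is a fixed multiple of $\theta^{1-\delta}$. By \eqref{final}, $\|u\|_{\cH}^2=\int u^{p+1}\to0$ as $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Theorem \ref{main}(i) gives infinitely many solutions. Since $p$ is supercritical, $\frac{2s-N}2+\frac N{p+1}<0$, so the inequality fails for each of them.
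\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Take a small non-radial $\mu_0$ in Theorem \ref{main}(ii). Since $\cL$ commutes with orthogonal transformations, $u_0$ is not radial. Radial functions form a closed subspace of $L^1$, so the solutions close to $u_0$ are not radial either.
\end{proof}

\end{document}
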